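\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{as}[equation]{Assumption}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wi}{wi}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathscr H}
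\newcommand{\sM}{\mathscr M}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fx}{\mathfrak x}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Hermitian spaces over function fields of surfaces]{Hasse principle for hermitian spaces over function fields of non-archimedean surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The conjecture of Colliot-Th\'el\`ene, Parimala and Suresh on projective homogeneous spaces concerns function fields of $p$-adic curves. We prove a Hasse principle in the next dimension. Let $F$ be the function field of a surface over a complete discretely valued field of characteristic zero, with arbitrary residue field. Isotropy over $F$ is detected by the rank one completions for every hermitian space of symplectic type, and for every hermitian space of unitary type and rank at least three, over a division algebra of any index. A weaker statement holds in the orthogonal type. The principle fails for binary unitary spaces and for quadratic forms over surfaces, and it fails in all types over threefolds. As an application, torsors under simply connected groups of type $C_n$ over $F$ are classified by their localizations.
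\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
Let $K$ be a complete discretely valued field of characteristic $0$, with valuation ring $T$ and residue field $k$. For a finitely generated extension $F/K$, let $\Omega$ be the set of nontrivial rank one valuations of $F$ that are nonnegative on $T$, and let $F_v$ denote the completion at $v\in\Omega$. An $F$-variety $X$ satisfies the \emph{Hasse principle} if
\[X(F_v)\ne\emptyset\text{ for all }v\in\Omega\implies X(F)\ne\emptyset.\]

Suppose first that $F$ has transcendence degree one. Building on the patching method of Harbater, Hartmann and Krashen \cite{HHK}, Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS} proved the principle for quadrics of positive dimension when $\Char k\ne2$, using only discrete valuations. They conjectured it for all projective homogeneous spaces when $K$ is $p$-adic. Wu \cite{Wu} treated hermitian spaces over algebras of index at most $2$, and of period $2$ in the non-dyadic $p$-adic case. Further unitary groups were treated by Parimala and Suresh \cite{PS} and by Guhan \cite{Gu}. Mehmeti \cite{Me1} proved the principle with respect to $\Omega$ for rational groups, over any complete ultrametric base. Gille and Parimala \cite{GP} proved it for all twisted flag varieties, and showed that discrete valuations suffice away from small residue characteristics.

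In higher dimension, Harbater, Krashen and Pirutka \cite{HKP} obtained local-global principles for Galois cohomology of surfaces over $K$, and Mehmeti \cite{Me2} extended patching to a neighborhood of one fiber of a relative curve. In this article we study isotropy of hermitian spaces over the whole function field of a surface.

\begin{as}\label{as}
The field $F$ is the function field of a geometrically integral surface over $K$. The algebra $D$ is a division algebra of degree $d$ with an involution $\sigma$ such that $F=Z(D)^\sigma$. The pair $(V,h)$ is a nonsingular $\varepsilon$-hermitian space of rank $r$ over $(D,\sigma)$, where $\varepsilon=\pm1$. We put $n=rd$.
\end{as}

The \emph{type} of $h$ (symplectic, unitary or orthogonal) is that of its adjoint involution. Let $\wi(h)$ be the Witt index. For $v\in\Omega$, let $\wi_v(h)$ be the largest rank of a totally isotropic \emph{free} $D\otimes_FF_v$-submodule of $V\otimes_FF_v$. Clearly $\wi(h)\le\wi_v(h)$.

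\begin{thm}[Main]\label{main}
Under Assumption~\ref{as}, the following hold.

(1) If $h$ is symplectic, then $\wi(h)=\min_{v\in\Omega}\wi_v(h)$.

(2) If $h$ is unitary, the same equality holds, except possibly when $\wi_v(h)=r/2$ for all $v$. In that case $\wi(h)\ge r/2-1$.

(3) Let $h$ be orthogonal, with $r\ge5$ if $d>1$ and $r\ge7$ if $d=1$. If $\wi_v(h)\ge2$ for all $v\in\Omega$, then $h$ is isotropic.

If $\Char k=0$ or $\Char k>n$, then $\Omega$ may be replaced by its subset of discrete valuations.
\end{thm}

\begin{rem*}
Statements (1)--(3) impose no condition on the index or the ramification of $D$, on the reduction of the surface, or on $k$. In particular they apply to $p$-adic surfaces for every $p$, including $p=2$.
\end{rem*}

In terms of projective homogeneous spaces, the index of the algebra is the only global obstruction.

\begin{cor}\label{flags}
Let $F$ be as in Assumption~\ref{as}, and let $h$ be a symplectic or unitary space of reduced dimension $n$ over a simple algebra with involution $(A,\sigma)$, where $Z(A)^\sigma=F$. Let $X$ be the variety of totally isotropic flags of reduced dimensions $n_1<\dots<n_j$, with $n_j<n/2$ in the unitary case. Then $X(F)\neq\emptyset$ if and only if $\Ind(A)$ divides every $n_i$ and $X(F_v)\ne\emptyset$ for all $v\in\Omega$.
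\end{cor}

Transcendence degree two is the limit for such statements.

\begin{prop}\label{sharp}
For every $K$ there is a surface over whose function field the equality $\wi(h)=\min_v\wi_v(h)$ fails for a binary unitary space and for a quadratic form. There is also a threefold over whose function field it fails for a binary symplectic space, a ternary unitary space and a quadratic form.
\end{prop}

The second conjecture of \cite{CTPS} concerns torsors under simply connected groups. In Section~\ref{appl} we prove its analogue for surfaces in type $C_n$.

\begin{thm}\label{torsors}
Let $F$ be as in Assumption~\ref{as}, and let $G$ be an absolutely almost simple simply connected $F$-group of type $C_m$, $m\ge1$. Then the map
\[H^1(F,G)\to\prod_{v\in\Omega}H^1(F_v,G)\]
is injective.
\end{thm}

We do not determine the exact obstruction in the orthogonal type, and we do not obtain the analogue for surfaces of the odd degree theorem of \cite{Wu}.

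To prove Theorem~\ref{main}, we write $F$ as the function field of a curve $C$ over $E=K(s)$. The isotropic vectors of bounded height on $C$ form an intersection of quadrics over $E$. It is not homogeneous, so patching by factorization in a group does not apply to it. In Section~\ref{patch} we patch points along rational curves instead. In Section~\ref{curve} we find a geometrically rational component of this intersection in which local solutions give points that are joined by rational curves.

Passing to a space of sections over a curve is an idea used by de Jong, He and Starr \cite{dJHS} and, with moduli of twisted sheaves, by Lieblich, Parimala and Suresh \cite{LPS}. Our coverings of the Berkovich line are those of \cite{Me1}. Our way of killing $H^1$ by elementary modifications comes from Graber, Harris and Starr \cite{GHS}.

\section{Preliminaries}\label{prelim}
\subsection{The isotropic cone}\label{cone}
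In this subsection $M$ is any field of characteristic $0$. Let $(A,\sigma)$ be a central simple algebra with involution of degree $d$ over $M$ in the sense of \cite{KMRT}, so that in the unitary case the center may be $M\times M$. Let $(V,h)$ be a nonsingular $\varepsilon$-hermitian right $A$-module of reduced dimension $n$, with $h(xa,ya')=\sigma(a)h(x,y)a'$. Put
\[J=\{a\in A\mid\sigma(a)=\varepsilon a\},\qquad q(u)=h(u,u),\qquad b(u,u')=h(u,u')+h(u',u).\]
Then $q:V\to J$ is a quadratic map of $M$-vector spaces with polar map $b$. Let $Z\subset V$ be the cone $q=0$. A vector $u$ is \emph{free} if $a\mapsto ua$ is injective. Let $G$ be the identity component of the isometry group of $h$. It is a rational variety, by the Cayley parametrization.

Let $\Lambda\subset V$ be a totally isotropic submodule of reduced dimension $\ell$ (in both components, if the center is split). We call $\Lambda$ \emph{admissible} if the following inequalities hold:
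\begin{equation}\label{adm}
\begin{array}{lll}
\text{symplectic type:}&\ell\ge d,&n\ge2d;\\
\text{unitary type:}&\ell\ge d,&n\ge2d+2;\\
\text{orthogonal type:}&\ell\ge d+1,&n\ge2d+5.
\end{array}
\end{equation}
An admissible $\Lambda$ is \emph{narrow} if $\ell=d$ in the unitary type or $\ell=d+1$ in the orthogonal type. Otherwise it is \emph{wide}.

For $u\in V$ let $\beta_u=b(u,\cdot):\Lambda\to J$. This map depends only on $u$ modulo $\Lambda^\perp$, and
\begin{equation}\label{linear}
q(u+\psi)=q(u)+\beta_u(\psi)\qquad(\psi\in\Lambda).
\end{equation}
We call $u$ \emph{$\Lambda$-good} if $\beta_u$ is surjective, and \emph{$\Lambda$-transverse} if $h(\lambda,u)=1$ for some $\lambda\in\Lambda$. Both conditions are open. By \eqref{linear}, the good part of $Z$ is an affine bundle over the good part of $V/\Lambda$.

Let $\fs(\Lambda)$ be the space of skew-adjoint $A$-endomorphisms of $V$ with image in $\Lambda$. Every $s\in\fs(\Lambda)$ kills $\Lambda^\perp$ and satisfies $b(u,su)=0$ for all $u$.

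\begin{lem}\label{kernel}
If $u$ is $\Lambda$-transverse, then it is $\Lambda$-good and $\ker\beta_u=\fs(\Lambda)u$.
\end{lem}
\begin{proof}
Let $h(\lambda,u)=1$. For $a\in J$ we have $\beta_u(\lambda a)=2\varepsilon a$, so $u$ is good. The operator $t_{x,y}:z\mapsto xh(y,z)$ has adjoint $\varepsilon t_{y,x}$. Let $\psi\in\ker\beta_u$ and $c=h(\psi,u)$. Then $\sigma(c)=-\varepsilon c$. Hence $s=t_{\psi,\lambda}-\varepsilon t_{\lambda,\psi}+\varepsilon t_{\lambda c,\lambda}$ lies in $\fs(\Lambda)$, and $su=\psi$.
\end{proof}

\begin{lem}\label{geom}
Let $M$ be algebraically closed and let $\Lambda$ be admissible.

(1) The vectors that are not $\Lambda$-good have codimension at least $2$ in $V$.

(2) The cone $Z$ is irreducible, and its vectors that are not $\Lambda$-good have codimension at least $2$ in $Z$. The free vectors of $Z$ form a dense $G$-orbit.

(3) There are a basis $(s_i)$ of $\fs(\Lambda)$ and free vectors $u_i\in Z$ such that $s_iu_i=0$ and $b(u_i,\Lambda^\perp)=J$. If $\Lambda$ is wide, the $u_i$ may be taken $\Lambda$-good.

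(4) For each $u\in V$, the $w\in V$ for which $t$ kills the cokernel of $\beta_{u+tw}$ over $M[t]/(t^2)$ form a dense open set.
\end{lem}
\begin{proof}
In the symplectic and orthogonal types, $V=\Hom(M^d,U)$ for a symplectic or quadratic space $U$ of dimension $n$. The space $J$ consists of the alternating or symmetric forms on $M^d$, the map $q$ is pullback, and $\Lambda=\Hom(M^d,U_0)$ with $U_0$ totally isotropic of dimension $\ell$. Pairing $u$ with $U_0$ gives a map $\varphi:M^d\to M^\ell$. The cokernel of $\beta_u$ is the space of alternating or symmetric forms on $\ker\varphi$.

In the unitary type, $V=\Hom(M^d,U)\times\Hom(M^d,U^\vee)$, the space $J$ consists of all bilinear forms on $M^d$, and $q$ pulls back the pairing. The module $\Lambda$ is given by mutually orthogonal subspaces $U_0\subset U$ and $U_0'\subset U^\vee$ of dimension $\ell$. There are now two maps $\varphi_1,\varphi_2:M^d\to M^\ell$, and the cokernel is the space of bilinear forms on $\ker\varphi_1\times\ker\varphi_2$.

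(1), (2). Stratify $V$ by $j=\dim\ker\varphi$, or by $j_i=\dim\ker\varphi_i$. The codimension $c$ of a stratum and the corank $c'$ of $\beta_u$ on it are as follows.
\[
\begin{array}{|l|c|c|}
\hline
&c&c'\\ \hline
\text{symplectic}&j(\ell-d+j)&j(j-1)/2\\
\text{orthogonal}&j(\ell-d+j)&j(j+1)/2\\
\text{unitary}&j_1(\ell-d+j_1)+j_2(\ell-d+j_2)&j_1j_2\\ \hline
\end{array}
\]
Suppose $c'>0$. Then $c\ge2$, which gives (1). By \eqref{linear}, the stratum meets $Z$ in dimension at most $\dim V-\dim J-(c-c')$. We have $c-c'\ge2$ unless $\Lambda$ is narrow and $j=1$, respectively $j_1=j_2=1$. In that case $c-c'=1$, and there is one more equation: the image of $q(u)$ in the cokernel of $\beta_u$ must vanish. This image depends only on $u$ modulo $\Lambda$, and it is nonconstant on each coset of $\Lambda^\perp$ because $n>2\ell$.

Thus the bad part of $Z$ has dimension at most $\dim V-\dim J-2$. Every component of $Z$ has dimension at least $\dim V-\dim J$, and the good part is irreducible. So $Z$ is irreducible. By Witt's theorem its free vectors form one orbit of the isometry group. This orbit is irreducible, so it is a $G$-orbit.

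(3) The space $\fs(\Lambda)$ is $\mathrm{Sym}^2U_0$, $\bigwedge^2U_0$ or $U_0\otimes U_0'$. It is irreducible under the stabilizer of $\Lambda$, so it suffices to find one pair $(s,u)$ with $s\ne0$. Choose a basis $e_1,\dots,e_\ell$ of $U_0$ and a dual totally isotropic family $f_1,\dots,f_\ell$. Take $s=e_1^2$ or $s=e_1\wedge e_2$. Let $u$ have image spanned by $f_{\ell-d+2},\dots,f_\ell$ and one more vector $z$, chosen as follows:
\begin{itemize}
\item $z=e_1$ in the symplectic type;
\item $z=f_{\ell-d+1}$ in the remaining wide cases;
\item $z$ is nonzero, isotropic and orthogonal to all $e_i,f_i$ in the narrow cases.
\end{itemize}
In the unitary type take $s=e_1\otimes e_1'$ and make the same choice in both components, with the two vectors $z$ orthogonal to each other. This is possible in the narrow case since $n\ge2\ell+2$. In every case $u$ is free and isotropic and $su=0$. In the wide cases $c'=0$. In the narrow cases $u$ remains injective modulo $U_0$ (and $U_0'$), which gives $b(u,\Lambda^\perp)=J$.

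(4) The condition says that $\beta_w$ induces a surjection $\ker\beta_u\to\operatorname{coker}\beta_u$, so it is open. Since $\ell\ge d$, we can choose $w$ so that the maps $\varphi$ attached to $u+tw$ have only $1$ and $t$ as elementary divisors. The images of their transposes then contain all multiples of $t$, and so does the image of $\beta_{u+tw}$.
\end{proof}

\subsection{Two known theorems}
Two rational points of a variety are \emph{$R$-equivalent} if they are joined by a chain of rational maps from $\PP^1$, defined over the ground field and regular at $0$ and $\infty$. A morphism $f:\PP^1\to Y$ to a smooth variety is \emph{very free} if $f^*T_Y$ is ample.

\begin{thm}[{Mehmeti \cite[Introduction]{Me1}}]\label{mehmeti}
Let $M$ be the function field of a normal irreducible projective curve over a complete nontrivially valued ultrametric field $L$. Let $X$ be a smooth $M$-variety with an action of a connected rational linear algebraic group $G$, such that $G(M')$ is transitive on $X(M')$ for every extension $M'/M$ with $X(M')\ne\emptyset$. Suppose that $X(M_w)\ne\emptyset$ for every nontrivial rank one valuation $w$ that extends the valuation of $L$ or is trivial on $L$. Then $X(M)\ne\emptyset$.
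\end{thm}

\begin{thm}[{Koll\'ar \cite[Theorem 23]{Ko}}]\label{kollar}
Let $Y$ be a smooth projective separably rationally connected variety over a large field, for example a henselian nontrivially valued field. If $y,y'$ are $R$-equivalent rational points, then there is a very free $f:\PP^1\to Y$ over that field with $f(0)=y$ and $f(\infty)=y'$.
\end{thm}

The hypothesis $\dim Y\ge3$ in \cite{Ko} is removed, and the two points are made distinct, by passing to $Y\times\PP^3$.

\subsection{Patching data}\label{data}
Let $E=K(s)$ and let $\PP$ be the Berkovich projective line over $K$. Write $\sM$ for its sheaf of meromorphic functions and $\sH(x)$ for the completed residue field at $x$. We use the following standard facts; see \cite{Be1}, \cite[\S2]{Be2} and \cite[\S\S1--2]{Me1}.

The space $\PP$ is a compact real tree and $\sM(\PP)=E$. Each $\sM_x$ is a henselian valued field of rank one. Its valuation is the order of vanishing if $x$ is a rigid point, and is given by $x$ otherwise.

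A point $\eta$ of type $3$ has two branches, and $\{\eta\}$ is an affinoid domain with algebra $\sH(\eta)$. If $\Theta$ is a nonempty finite set of points of type $3$, then the closures of the finitely many components of $\PP\setminus\Theta$ are connected affinoid domains. We call them the \emph{pieces} of $\Theta$. Each $\eta\in\Theta$ lies in exactly two pieces.

Every point of $\PP$ has a basis of neighborhoods consisting of pieces. For $\eta$ of type $3$ we may use pieces $Q$ with two boundary points, one on each side of $\eta$, and $\sM_\eta$ is the union of the rings $\cO(Q)$.

\section{Patching along rational curves}\label{patch}
We first record an inverse function theorem with denominators.

\begin{lem}\label{ift}
Let $W\subset\PP$ be a connected affinoid domain. Let $\pi:H\to\mathbb A^m$ be a smooth morphism over $\sM(W)$, and let $p\in H(\sM(W))$. There are a nonzero $\delta\in\cO(W)$ and a family $p(\xi)$ of points of $H$ with $p(0)=p$ and
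\[\pi(p(\xi))=\pi(p)+\delta\xi.\]
In suitable affine coordinates, $p(\xi)-p$ is a power series in $\xi=(\xi_1,\dots,\xi_m)$ with coefficients in $\cO(W)$ and positive radius of convergence.
\end{lem}
\begin{proof}
Replacing $H$ by a subvariety through $p$, we may assume that $\pi$ is \'etale. In coordinates $(x,z)$ centered at $p$, with $\pi=\pi(p)+x$, local equations can be written as $z=L(x)+P(x,z)$. Here $L$ is linear and $P$ is a polynomial map of order at least $2$. Let $\delta_0\in\cO(W)$ be a common denominator of their coefficients. Substituting $x=\delta_0^3\xi$ and $z=\delta_0^2\zeta$ gives
\[\zeta=\delta_0L(\xi)+\delta_0^{-2}P(\delta_0^3\xi,\delta_0^2\zeta).\]
This system has coefficients in the Banach algebra $\cO(W)$, and it is solved by contraction for small $\xi$. Take $\delta=\delta_0^3$.
\end{proof}

The series may be evaluated at any small $\xi\in\cO(W')^m$, where $W'\subset W$ is a connected affinoid domain. It then gives a point of $H(\sM(W'))$.

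\begin{prop}\label{glue}
Let $Y$ be a smooth quasi-projective geometrically rational variety over $E$. Let $P_i$ be the pieces of a nonempty finite set $\Theta$ of points of type $3$. For each $i$ let $y_i\in Y(\sM(U_i))$, where $U_i$ is a connected open neighborhood of $P_i$. Suppose that $y_i$ and $y_j$ are $R$-equivalent over $\sM_\eta$ whenever $P_i\cap P_j=\{\eta\}$. Then $Y(E)\ne\emptyset$.
\end{prop}
\begin{proof}
Let $m=\dim Y$ and let $\overline Y$ be a smooth projective compactification of $Y$. For each $i$ choose an \'etale $E$-morphism $\tau_i$ to $\mathbb A^m$, defined on an open subset of $Y$ containing $y_i$. Apply Lemma~\ref{ift} on a connected affinoid neighborhood $W_i\subset U_i$ of $P_i$. We obtain points $y_i(\xi)$ with
\[\tau_i(y_i(\xi))=\tau_i(y_i)+\delta_i\xi.\]

\emph{Step 1: a new piece at each point of $\Theta$.} Let $P_i\cap P_j=\{\eta\}$. Theorem~\ref{kollar} gives a very free $f:\PP^1\to\overline Y$ over $\sM_\eta$ with $f(0)=y_i$ and $f(\infty)=y_j$. Since $H^1(\PP^1,f^*T_{\overline Y}(-2))=0$, the evaluation map $\Hom(\PP^1,\overline Y)\to\overline Y\times\overline Y$ at $0$ and $\infty$ is smooth at $f$.

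Apply Lemma~\ref{ift} to its composite with $\tau_i\times\tau_j$, on a small neighborhood $Q=Q_\eta\subset W_i\cap W_j$ of $\eta$ with boundary points $\eta_i\in P_i$ and $\eta_j\in P_j$. Shrink $Q$ so that $\delta$, $\delta_i$ and $\delta_j$ are units on it. For small $a,a'\in\cO(Q)^m$ we obtain curves $f_{a,a'}$ over $\sM(Q)$ with
\[\tau_i(f_{a,a'}(0))=\tau_i(y_i)+\delta_ia,\qquad\tau_j(f_{a,a'}(\infty))=\tau_j(y_j)+\delta_ja'.\]
We take the $Q_\eta$ pairwise disjoint, and we let $P_i'$ be the closure of $P_i\setminus\bigcup Q_\eta$. The $P_i'$ and the $Q_\eta$ cover $\PP$, and they meet only in the boundary points of the $Q_\eta$.

\emph{Step 2: the gluing equations.} The absolute values of $E$ given by $\eta_i$ and $\eta_j$ are inequivalent. Hence there is $\lambda=\lambda_\eta\in E$ with $|\lambda(\eta_i)|<1<|\lambda(\eta_j)|$. Let $\nu$ be a large integer. On $Q$ we use the point $f_{a,a'}(\lambda^\nu)\in\overline Y(\sM(Q))$. On $P_i'$ we use the point $y_i(\xi_i)$, where $\xi_i\in\cO(P_i')^m$ is small.

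Over $\sH(\eta_i)$ both points are close to $y_i$, and $\tau_i$ is injective near $y_i$. The same holds at $\eta_j$. Hence the points agree at $\eta_i$ and $\eta_j$ provided that
\begin{equation}\label{system}
\begin{aligned}
\xi_i-a&=\lambda^\nu g(a,a',\lambda^\nu)&&\text{in }\sH(\eta_i)^m,\\
\xi_j-a'&=\lambda^{-\nu}g'(a,a',\lambda^{-\nu})&&\text{in }\sH(\eta_j)^m.
\end{aligned}
\end{equation}
Here $g$ is the convergent power series over $\sH(\eta_i)$ defined by
\[\tau_i(f_{a,a'}(t))-\tau_i(f_{a,a'}(0))=\delta_i\,t\,g(a,a',t),\]
and $g'$ is defined in the same way at $\infty$. Neither series depends on $\nu$.

\emph{Step 3: solution.} The left sides of \eqref{system}, for all $\eta$, define a bounded linear map $\Pi$ of $K$-Banach spaces, independent of $\nu$. It is a direct sum of copies of the difference maps
\[\cO(P_i')\oplus\bigoplus_{\eta\in\Theta\cap P_i}\cO(Q_\eta)\longrightarrow\bigoplus_{\eta\in\Theta\cap P_i}\sH(\eta_i).\]
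The union of $P_i'$ and the adjacent $Q_\eta$ is affinoid, so these maps are surjective by Tate's acyclicity theorem. By the open mapping theorem there is a constant $c$ such that every $z$ has a preimage under $\Pi$ of norm at most $c\|z\|$.

The right sides of \eqref{system} define a map $\Psi_\nu$ on a fixed ball about $0$. Both $\|\Psi_\nu(0)\|$ and the Lipschitz constant of $\Psi_\nu$ tend to $0$ as $\nu\to\infty$. For large $\nu$, successive approximation therefore gives a solution of $\Pi(x)=\Psi_\nu(x)$ with $\|x\|\le c\|\Psi_\nu(0)\|$.

We now have points of $\overline Y$ over the fields $\sM(P_i')$ and $\sM(Q_\eta)$ that agree on the overlaps. They all lie in $Y$. Their coordinates in an affine chart are meromorphic functions on a finite affinoid covering of $\PP$, equal on overlaps. These glue to elements of $\sM(\PP)=E$, and so define a point of $Y(E)$.
\end{proof}

\section{Isotropic vectors on a curve}\label{curve}
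Throughout this section we use the following notation and hypotheses.
\begin{itemize}
\item $E$ is any field of characteristic $0$.
\item $C$ is a smooth projective geometrically connected $E$-curve, and $F=E(C)$.
\item $(D,\sigma,V,h)$ is a hermitian space over a division algebra with involution over $F$, and $n$ satisfies the inequality in \eqref{adm}.
\item $V$ has a free isotropic vector over the completion $F_y$ at every closed point $y$ of $C$.
\end{itemize}

\subsection{The space of sections}
Choose a nonempty finite set $\Sigma$ of closed points such that, over $C\setminus\Sigma$, our data extend to an Azumaya algebra with involution, with \'etale center, and a nonsingular hermitian module. Then $V$ and $J$ extend to vector bundles $\cV$ and $\cJ$ on $C\setminus\Sigma$, and \S\ref{cone} applies to each fiber.

We extend these bundles across $y\in\Sigma$ by choosing lattices over $\widehat\cO_y$. Choose isotropic vectors $\gamma_y,\gamma_y'\in V\otimes F_y$ with $h(\gamma_y,\gamma_y')=1$. Let $\cJ_y$ be any lattice in $J\otimes F_y$. Let $\cV_y$ be the sum of $\widehat\cO_y\gamma_y$, of $\gamma_y'\cJ_y$, and of a lattice so small that $q(\cV_y)\subset\cJ_y$. This is possible because
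\begin{equation}\label{partner}
b(\gamma_y,\gamma_y'a)=2a\qquad(a\in J\otimes F_y).
\end{equation}

Fix a closed point $\infty\notin\Sigma$, and write $\mathcal F_N=\mathcal F(N\infty)$ for a sheaf $\mathcal F$. We write $\mathcal F(x)$ for the fiber at a point $x$. Define the affine $E$-scheme
\[Z_N=\{z\in H^0(C,\cV_N)\mid q(z)=0,\ \ z\equiv\gamma_y\bmod\fm_y\cV_y\text{ for }y\in\Sigma\}.\]
Its equations take values in $H^0(\cJ_{2N}(-\Sigma))$. Let $Z_N^\circ$ be the open subset where their differential
\[b(z,\cdot):H^0(\cV_N(-\Sigma))\to H^0(\cJ_{2N}(-\Sigma))\]
is surjective. Then $Z_N^\circ$ is smooth. An $E$-point of $Z_N$ is an isotropic vector of $h$. It is nonzero, since $\gamma_y\notin\fm_y\cV_y$ by \eqref{partner}.

\subsection{Marked subspaces}
Let $E'/E$ be a field extension. We keep the same notation on $C_{E'}$. Let $\Lambda\subset V\otimes_FE'(C)$ be admissible, and let $\cL\subset\cV$ be the subbundle with generic fiber $\Lambda$. Let $\cS$ be the vector bundle of elements of $\fs(\Lambda)$ that preserve $\cV$. We call $\Lambda$ \emph{adapted} if $b(\gamma_y,\cL_y)=\cJ_y$ at all points $y$ over $\Sigma$.

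\begin{defn}\label{mark}
Let $x$ be a closed point of $C_{E'}$ not over $\Sigma\cup\{\infty\}$. A \emph{mark} at $x$ is a pair $u_x\in\cV/\fm_x^2\cV$, $s_x\in\cS(x)$ with the following properties, where $\bar u_x\in\cV(x)$ is the value of $u_x$.
\begin{enumerate}
\item[(a)] $\bar u_x$ is free, $s_x\bar u_x=0$, and $q(u_x)=0$ in $\cJ/\fm_x^2\cJ$.
\item[(b)] $b(\bar u_x,\cL(x)^\perp)=\cJ(x)$. If $\Lambda$ is wide, then $\bar u_x$ is $\cL(x)$-good.
\item[(c)] $b(u_x,\cL)$ contains $\fm_x\cJ/\fm_x^2\cJ$.
\end{enumerate}
Suppose that marks are given at the points of a reduced divisor $\fx$. Let $\cS^+\supset\cS$ be the bundle obtained by allowing at each $x\in\fx$ a simple pole in the direction $s_x$. The data $\mu=(\Lambda,\fx,(u_x,s_x))$ form a \emph{marked subspace of strength $e\ge0$} if $\Lambda$ is adapted and
\[H^1(\cS^+(-\Sigma-\fb))=0\]
for every geometric effective divisor $\fb$ of degree at most $e$.
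\end{defn}

Marked subspaces are stable under extension of $E'$, and each one is defined over a finitely generated extension of $E$. We call two marked subspaces $\mu,\mu'$ \emph{compatible} if $\fx\cap\fx'=\emptyset$, every $\bar u_x$ is $\cL'(x)$-good, and every $\bar u'_x$ is $\cL(x)$-good.

\begin{lem}\label{exist}
(1) If there is an admissible submodule over $E'(C)$, then there is a marked subspace over $E'$ with the same reduced dimension.

(2) Let $\mu_1,\mu_2$ be marked subspaces over $E'$ and let $e\ge0$. There is a marked subspace $\mu_3$ over $E'$ of strength $e$ that is compatible with both.
\end{lem}
\begin{proof}
(1) The variety of free isotropic vectors is smooth by Lemma~\ref{geom}(2). It is rational over $E'(C)$ by \eqref{linear}, so it satisfies weak approximation. Choose a free isotropic vector $u$ close to $\gamma_y'$ at all points over $\Sigma$. The given submodule contains a free vector. By Witt's theorem we can move it to a submodule $\Lambda$ containing $u$. Then $u\cJ_y\subset\cL_y$, and $\Lambda$ is adapted by \eqref{partner} and Nakayama's lemma.

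Choose pairs $(s_i,u_i)$ as in Lemma~\ref{geom}(3). They are defined over the function field of a smooth curve $C'$ finite over $C_{E'}$, and they keep their properties at all but finitely many points of $C'$. Infinitely many closed points of $C'$ have the same residue field as their image \cite[Lemma 14]{Ko}. Hence, at infinitely many closed points $x$ of $C_{E'}$, we get a basis $s_i(x)$ of $\cS(x)$ and corresponding vectors $u_i(x)\in\cV(x)$.

Each pair extends to a mark. Indeed, Lemma~\ref{geom}(4) gives a lift of $u_i(x)$ modulo $\fm_x^2$ that satisfies (c). By (b), we can add an element of $\fm_x\cL^\perp$ to make $q$ vanish modulo $\fm_x^2$. This does not affect (c).

We can reach any strength $e$ with these marks. Let $\mathfrak c$ be a multiple of $\infty$ whose degree is at least $e$ plus the genus of $C$. For $\deg\fb\le e$, the divisor $\mathfrak c-\fb$ is equivalent to an effective one. So it suffices to arrange $H^1(\cS^+(-\Sigma-\mathfrak c))=0$. By Serre duality, the dual of this group is
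\[\{\theta\in H^0(\cS^\vee\otimes\omega_C(\Sigma+\mathfrak c))\mid\theta(s_x)=0\text{ for all }x\in\fx\}.\]
If it contains $\theta\ne0$, choose a new point $x$ with $\theta(x)\ne0$, and a mark there with $\theta(s_x)\ne0$. The dimension drops, so finitely many marks suffice. They can be chosen outside any given finite set.

(2) Let $(s_i,u_i)$ be pairs for $\Lambda_1$ as above. We look for $g\in G(E'(C))$ such that:
\begin{itemize}
\item $g$ is close to $1$ at the points over $\Sigma$;
\item at each mark $u_x$ of $\mu_1$ or $\mu_2$, the element $g$ is integral and $g(x)^{-1}\bar u_x$ is $\cL_1(x)$-good;
\item every $gu_i$ is both $\Lambda_1$-good and $\Lambda_2$-good.
\end{itemize}
By Lemma~\ref{geom}(2), the second and third conditions define dense open subsets of the fiber of $G$ at $x$ and of $G$, respectively. These groups are rational, and $G$ is smooth at $x$. So $g$ exists by weak approximation. The module $\Lambda_3=g\Lambda_1$ is adapted. Mark it as in (1), using the pairs $(gs_ig^{-1},gu_i)$. In doing so, avoid $\fx_1$, $\fx_2$, and the finitely many points where some $gu_i$ fails to be good for $\cL_1$ or $\cL_2$.
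\end{proof}

\subsection{Rational families of sections}
Let $\mu$ be a marked subspace over $E'$ of strength $e$. Consider the affine space of sections $w\in H^0((\cV/\cL)_N)$ that agree with the images of $\gamma_y$ modulo $\fm_y$ on $\Sigma$, and with the images of $u_x$ modulo $\fm_x^2$ on $\fx$. Let $B_N(\mu)$ be the open subset where $w$ is $\Lambda$-transverse at the generic point and good at every point outside $\Sigma\cup\fx$. Let $\Phi_N(\mu)$ be the inverse image of $B_N(\mu)$ in $Z_N\otimes E'$.

\begin{lem}\label{family}
For large $N$, the set $B_N(\mu)$ is nonempty, $\Phi_N(\mu)$ is an affine bundle over it, and $\Phi_N(\mu)\subset Z_N^\circ\otimes E'$.
\end{lem}
\begin{proof}
For large $N$, the value of $w$ at any one geometric point outside $\Sigma\cup\fx$ can be prescribed freely. By Lemma~\ref{geom}(1), the sections that are bad at this point have codimension at least $2$. As the point varies in a curve, a general section is good at all such points. It is also generically transverse. Hence $B_N(\mu)\ne\emptyset$.

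Let $\cI\subset\cJ$ be the subsheaf of sections whose value at each $x\in\fx$ lies in $b(\bar u_x,\cL(x))$. Let $w$ be a geometric point of $B_N(\mu)$. By adaptedness, (c) and Nakayama's lemma, there is an exact sequence
\begin{equation}\label{seq}
0\to\cK\to\cL_N\xrightarrow{\ \beta_w\ }\cI_{2N}\to0.
\end{equation}
The map $s\mapsto sw$ sends $\cS$ to $\cK$. It extends to $\cS^+$ because $s_x\bar u_x=0$, and it is generically surjective by Lemma~\ref{kernel}. Therefore
\begin{equation}\label{vanish}
H^1(\cK(-\Sigma-\fb))=0\qquad\text{for effective }\fb\text{ of degree at most }e.
\end{equation}
In particular $\beta_w:H^0(\cL_N(-\Sigma))\to H^0(\cI_{2N}(-\Sigma))$ is surjective.

For large $N$ there is an affine-linear lifting $w\mapsto u\in H^0(\cV_N)$ with $u\equiv\gamma_y\bmod\fm_y$ and $u\equiv u_x\bmod\fm_x^2$. Then $q(u)\in H^0(\cI_{2N}(-\Sigma))$. By \eqref{linear}, the fiber of $\Phi_N(\mu)$ over $w$ consists of the sections $u+\psi$ with
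\begin{equation}\label{fiber}
\psi\in H^0(\cL_N(-\Sigma)),\qquad\beta_w(\psi)=-q(u).
\end{equation}
Thus $\Phi_N(\mu)$ is an affine bundle over $B_N(\mu)$.

Finally, let $z\in\Phi_N(\mu)$. The image of the differential $b(z,\cdot)$ contains the subspace $H^0(\cI_{2N}(-\Sigma))$, hence all sections vanishing on $\Sigma+\fx$. For large $N$ the space $H^0(\cV_N(-\Sigma))$ surjects onto $\bigoplus_{x\in\fx}\cV(x)$. Moreover $b(z(x),\cL(x)^\perp)=\cJ(x)$ by (b), since $z(x)-\bar u_x\in\cL(x)$. So the differential is surjective.
\end{proof}

It follows that $\Phi_N(\mu)$ is geometrically irreducible, that it has $E'$-points, and that any two of them are $R$-equivalent in $\Phi_N(\mu)$. The next lemma compares different marked subspaces.

\begin{lem}\label{link}
Let $\mu,\mu'$ be compatible marked subspaces over $E'$, and suppose that $\mu$ has strength $2\deg\fx'+1$. Then $\Phi_N(\mu)\cap\Phi_N(\mu')$ has an $E'$-point for all large $N$.
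\end{lem}
\begin{proof}
Let $\Phi^*\subset\Phi_N(\mu)$ be defined by the conditions $z\equiv u'_x\bmod\fm_x^2$ for $x\in\fx'$. Let $B^*\subset B_N(\mu)$ be defined by the same conditions modulo $\cL$. Since the $\bar u'_x$ are $\cL(x)$-good, $B^*$ is nonempty for large $N$, by the argument in Lemma~\ref{family}. Choose the lifts $u$ to satisfy the new conditions as well. The fibers of $\Phi^*\to B^*$ are then given by \eqref{fiber} with $\psi$ vanishing on $\Sigma+2\fx'$. By \eqref{vanish}, $\Phi^*$ is an affine bundle over $B^*$. Thus it is geometrically irreducible, and its $E'$-points are dense.

It remains to show that a general geometric point $z$ of $\Phi^*$ lies in $\Phi_N(\mu')$. We must check that $z$ is generically $\Lambda'$-transverse, and that it is $\cL'(x)$-good at every geometric point $x\notin\Sigma\cup\fx'$.

\noindent Case 1: $x\notin\fx$. Let $Z(x)\subset\cV_N(x)$ be the isotropic cone. The evaluation $\Phi^*\to Z(x)$ is a map of affine bundles into the $\cL(x)$-good part of $Z(x)$. On the bases it is the restriction of a surjective affine-linear map. On the fibers its linear part is $H^0(\cK(-\Sigma-2\fx'))\to\cK(x)$, which is surjective by \eqref{vanish}. So the evaluation is smooth. By Lemma~\ref{geom}(2), the $z$ that are not $\cL'(x)$-good have codimension at least $2$ in $\Phi^*$. Hence a general $z$ is good at all such $x$ simultaneously. Since the evaluation is dominant, a general $z$ is also generically $\Lambda'$-transverse.

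\noindent Case 2: $x\in\fx$. By (a), $q(u)$ lies in $\fm_x^2\cJ\subset\fm_x\cI$ near $x$. By \eqref{seq} and \eqref{vanish}, we can solve \eqref{fiber} with $\psi$ vanishing on $\Sigma+2\fx'+x$. This gives $z\in\Phi^*$ with $z(x)=\bar u_x$, which is $\cL'(x)$-good. Goodness at $x$ is an open condition, and there are only finitely many such $x$.
\end{proof}

\begin{thm}\label{moduli}
For all large $N$ there is a connected component $Y_N$ of $Z_N^\circ$ that is geometrically integral and geometrically rational, with the following property. If $\mu_1,\mu_2$ are marked subspaces over an extension $E'/E$, then for all large $N$ the sets $\Phi_N(\mu_1)(E')$ and $\Phi_N(\mu_2)(E')$ are nonempty and lie in one $R$-equivalence class of $Y_N(E')$.
\end{thm}
\begin{proof}
Given $\mu_1$ and $\mu_2$, take $\mu_3$ of large strength as in Lemma~\ref{exist}(2). By Lemma~\ref{link}, for large $N$ the variety $\Phi_N(\mu_3)$ shares an $E'$-point with each of $\Phi_N(\mu_1)$ and $\Phi_N(\mu_2)$. Hence these two varieties lie in one geometric component of $Z_N^\circ$, and their $E'$-points are $R$-equivalent there.

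Let $\overline E$ be an algebraic closure of $E$. By Tsen's theorem, $D$ splits over $\overline E(C)$. Over that field the anisotropic part of $h$ has reduced dimension at most $0$, $1$ or $2$ in the symplectic, unitary or orthogonal type. By \eqref{adm} there is a wide submodule. So there is a marked subspace $\mu_0$ over $\overline E$ with $\Lambda_0$ wide.

Let $U\subset Z_N\otimes\overline E$ be the open subset on which
\[\beta_z:H^0((\cL_0)_N(-\Sigma))\to H^0(\cJ_{2N}(-\Sigma))\]
is surjective. It is contained in $Z_N^\circ\otimes\overline E$. It contains $\Phi_N(\mu_0)$, since $\cI=\cJ$ for a wide submodule. By \eqref{linear} it is an affine bundle over an open subset of an affine space. So the geometric component containing $\Phi_N(\mu_0)$ is rational.

Apply the first paragraph to the finitely many Galois conjugates of $\mu_0$. For large $N$ this component is Galois-stable, so it descends to a component $Y_N$ over $E$. Finally, apply the first paragraph to $\mu_0$ and $\mu_1$ over an algebraic closure of $E'$. This gives $\Phi_N(\mu_1)\subset Y_N\otimes E'$ for large $N$.
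\end{proof}

\section{The main theorem}\label{proof}
We return to Assumption~\ref{as}. A general pencil of hyperplane sections on a smooth projective model of $F$ gives $F=E(C)$, where $E=K(s)$ and $C$ is a smooth projective geometrically connected curve.

\subsection{Isotropy}
\begin{prop}\label{isotropy}
Put $\ell=d$ in the symplectic and unitary types, and $\ell=2d$ in the orthogonal type. Suppose that $n$ satisfies \eqref{adm}, and that $n>2\ell$ in the orthogonal type. Let $X$ be the variety of totally isotropic submodules of reduced dimension $\ell$. If $X(F_v)\ne\emptyset$ for all $v\in\Omega$, then $h$ is isotropic.
\end{prop}
\begin{proof}
The variety $X$ is projective homogeneous under the connected rational group $G$. By the Borel--Tits conjugacy theorem, $G(M)$ is transitive on $X(M)$ for every field $M\supset F$.

We first show that $X(\sM_x(C))\ne\emptyset$ for every $x\in\PP$. Let $L$ be the completion of $\sM_x$, and let $w$ be a valuation of $L(C)$ as in Theorem~\ref{mehmeti}. If $w$ is nontrivial on $F$, its restriction lies in $\Omega$, so $X(L(C)_w)\ne\emptyset$. If $w$ is trivial on $F$, then it is trivial on $L$, and its residue field is a finite extension of $L$ containing $F$. That field is complete for a valuation whose restriction to $F$ lies in $\Omega$. So $X$ has a point over it, and the point lifts to $L(C)_w$ by Hensel's lemma. Theorem~\ref{mehmeti} now gives $X(L(C))\ne\emptyset$.

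Such a point spreads out to a rational map $\Spec R\times_{\sM_x}C_{\sM_x}\dashrightarrow X$, for some smooth $\sM_x$-subalgebra $R\subset L$. As $\sM_x$ is henselian with completion $L$, the $\sM_x$-points of $\Spec R$ are dense. Specializing at a general one proves the claim.

The valuations at closed points of $C$ belong to $\Omega$, so Section~\ref{curve} applies. By the claim and Lemma~\ref{exist}(1), there is a marked subspace over each $\sM_x$. It is defined over $\sM(U_x)$ for a connected open neighborhood $U_x$ of $x$. Choose a piece contained in $U_x$ that is a neighborhood of $x$. The interiors of finitely many of these pieces cover $\PP$. Let $\Theta$ be the union of their boundaries. Each piece $P_i$ of $\Theta$ then lies in some $U_i=U_x$, and we have a marked subspace $\mu_i$ over $\sM(U_i)$.

There are finitely many pieces, so a single $N$ works in Theorem~\ref{moduli} for all $\mu_i$ and for all adjacent pairs $(\mu_i,\mu_j)$ over the fields $\sM_\eta$. Choose $y_i\in\Phi_N(\mu_i)(\sM(U_i))$. These points of $Y_N$ satisfy the hypothesis of Proposition~\ref{glue}. Hence $Y_N(E)\ne\emptyset$, and $h$ is isotropic.
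\end{proof}

We write $\Pf{a_1,\dots,a_j}=\bigotimes_i\langle1,-a_i\rangle$. Recall that a hermitian form over a quadratic extension, or over a quaternion division algebra with its canonical involution, is isotropic exactly when its trace quadratic form is.

\begin{proof}[Proof of Theorem~\ref{main}(1)--(3)]
Statement (3) is Proposition~\ref{isotropy}, since the bounds on $r$ give $n\ge2d+5$ and $n>4d$. Removing a hyperbolic plane lowers $\wi(h)$ and every $\wi_v(h)$ by one. So (1) follows from Proposition~\ref{isotropy} by induction.

For (2), the same induction reduces us to showing that $h$ is isotropic when $r\ge3$ and all $\wi_v(h)\ge1$. We have $n\ge2d+2$ unless $d=1$ and $r=3$. In that case we may scale $h$ to $\langle1,-a,-a'\rangle$ over $F(\sqrt c)$. Its trace form is a neighbor of $\Pf{c,a,a'}$. If the quaternion algebra $(c,a)$ is split, then $h$ is isotropic. Otherwise $\Pf{c,a,a'}$ is the trace form of the symplectic space $\langle1,-a'\rangle$ over $(c,a)$, and (1) applies.
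\end{proof}

\begin{proof}[Proof of Corollary~\ref{flags}]
By Morita equivalence we may take $A=D$. The reduced dimension of a $D$-module is a multiple of $d$, so the conditions are necessary. Conversely, they give $\wi_v(h)\ge n_j/d$ for all $v$. Then $\wi(h)\ge n_j/d$ by Theorem~\ref{main}. In the exceptional unitary case this uses $n_j<n/2$. A totally isotropic subspace of rank $n_j/d$ contains a flag of the required type.
\end{proof}

\subsection{Discrete valuations}
The next proposition gives the last assertion of Theorem~\ref{main}. Its proof adapts the strategy used for curves in \cite{GP}.

\begin{prop}\label{discrete}
Suppose that $n\ge2$, and that $\Char k=0$ or $\Char k>n$. Let $X$ be the scheme of totally isotropic submodules of a given reduced dimension. If $X(F_v)\ne\emptyset$ for all discrete $v\in\Omega$, then the same holds for all $v\in\Omega$.
\end{prop}
\begin{proof}
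Let $G_0$ be the automorphism group over $T$ of the split algebra with involution of the same type and degree as $\End_D(V)$. Then $X$ is the twist of a smooth projective $T$-scheme $X_0$ by a $G_0$-torsor over $F$.

We reduce this torsor to a finite subgroup, following \cite{CGR}. It reduces to the normalizer $N_0$ of the diagonal torus $T_0$. The order $m$ of $W=N_0/T_0$ is invertible in $T$. Signed monomial matrices, together with the outer automorphism in the unitary type, give a splitting $N_0/T_0[2]\simeq T_0\rtimes W$. A torsor under this group consists of a $W$-torsor and a class in $H^1$ of the twisted torus, and $m$ kills this class. So the induced torsor under $N_0/T_0[2m]$ reduces to $W$. Our torsor therefore reduces to the preimage $S\subset N_0$ of $W$, which is finite \'etale of invertible order.

By \cite{CP} and \cite{CJS}, $F$ has a regular proper model over $T$ on which the $S$-torsor extends outside a strict normal crossings divisor. Let $v\in\Omega$ have center $p$, and let $R$ be the henselization of the local ring at $p$. As $R\subset F_v$, it suffices to find a point of $X$ over $\Frac R$.

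Choose regular parameters $t_1,\dots,t_c$ at $p$ that include equations of the divisor. By Abhyankar's lemma, the torsor splits over the fraction field of a ring $B=R'[t_1^{1/e},\dots,t_c^{1/e}]$. Here $e$ is invertible, and $R'/R$ is a local finite \'etale Galois extension containing the $e$-th roots of unity. Let $\Gamma=\operatorname{Aut}(B/R)$. The cocycle takes values in $S(B)=S(R')$, and it defines a semilinear action of $\Gamma$ on $X_0\otimes R'$. For every field $M\supset R$ we have $X(M)=X_0(B\otimes_RM)^\Gamma$.

Let $w\in\Omega$ be the discrete valuation given by the order of vanishing at $p$. Its residue field is $k(p)(t_2/t_1,\dots,t_c/t_1)$. Composing $w$ with the lexicographic valuation of this field gives a valuation of $F_w$ with residue field $k(p)$, whose value group has the values of the $t_i$ as a basis. Comparing degrees, we see that $B\otimes_RF_w$ is a field and that the valuation extends uniquely to it. The extension dominates $B$ and has the same residue field $k'$ as $R'$. By properness, a point of $X(F_w)$ specializes to a $\Gamma$-fixed point of $X_0(k')$.

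Since $k'\subset B/\fm_RB$ equivariantly, we get a $k(p)$-point of the fixed scheme $(\mathrm{Res}_{B/R}X_0)^\Gamma$. This scheme is smooth over $R$: after base change to $R'$, it is the fixed locus of a group of order $e^c$ on a smooth scheme. By Hensel's lemma it has an $R$-point, which gives a point of $X(\Frac R)$.
\end{proof}

\subsection{Sharpness}
The examples combine the topological double cover of a Tate curve with a degeneration due to Gabber \cite[Appendix]{CT}. Auel and Suresh \cite{AS} used that degeneration over algebraically closed ground fields.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $C_1=\mathbb G_m/\varpi^{\mathbb Z}$ be a Tate curve over $K$, and let $M_0=K(C_1)$. Let $f\in M_0$ define the double cover $\mathbb G_m/\varpi^{2\mathbb Z}\to C_1$. The cover is geometrically connected, and it is a local isomorphism of Berkovich spaces. So $f$ is not a square geometrically, but it is a square in the completion of $M_0$ at every nontrivial rank one valuation that is nonnegative on $T$. Theorem~\ref{mehmeti}, applied to conics, shows that $\Pf{f,a}$ is hyperbolic for every nonzero $a$ in an algebraic extension of $M_0$.

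Let $k_0\subset K$ be a finitely generated field of definition of $C_1$ and $f$. Choose $\lambda_2,\lambda_3\in K$ algebraically independent over $k_0$, and let $C_i$ be the elliptic curve $y_i^2=x_i(x_i-1)(x_i-\lambda_i)$. Consider the forms
\[\pi_2=\Pf{f,x_2}\ \text{ over }K(C_1\times C_2),\qquad\pi_3=\Pf{f,x_2,x_3}\ \text{ over }K(C_1\times C_2\times C_3).\]

\emph{These forms are anisotropic.} Choose a valuation of $\overline K$ that is trivial on $k_0$ and positive on $\lambda_2,\lambda_3$, and let $\kappa$ be its residue field. Its Gauss extension to $\overline K(C_1\times C_2\times C_3)$ has residue field $\kappa(C_1)(t_2,t_3)$, where $x_i$ reduces to $1+t_i^2$. The reduction $\Pf{f,1+t_2^2,1+t_3^2}$ is anisotropic, as one sees by taking residues at $t_i=\sqrt{-1}$. Hence $\pi_3$ and $\pi_2$ are anisotropic.

\emph{They are hyperbolic over every $F_v$.} If $v$ is nontrivial on $M_0$, then $f$ is a square in $F_v$. Suppose $v$ is trivial on $M_0$. The divisors of the $x_i$ are even, so the $x_i$ are units up to squares, and the forms have good reduction. If the residue field $M$ of $v$ is algebraic over $M_0$, the reduction is hyperbolic by the first paragraph. This settles $\pi_2$.

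For $\pi_3$ there remains the case where $M$ has transcendence degree one over $M_0$. Then $M$ is the function field of a surface over a finite extension of $K$. The reductions of the $x_i$ are again units up to squares at all valuations of $M/M_0$, as one sees by composing valuations. So the same argument shows that the reduction of $\pi_3$ is hyperbolic over all completions of $M$. It is then hyperbolic by Theorem~\ref{main}(1).

The required spaces over the surface are $\pi_2$ and $\langle1,-x_2\rangle$ over $F(\sqrt f)$. Over the threefold they are $\pi_3$, the space $\langle1,-f\rangle$ over the quaternion algebra $(x_2,x_3)$, and $\langle1,-x_2,-x_3\rangle$ over $F(\sqrt f)$.
\end{proof}

\section{Application: Isometry classes and torsors}\label{appl}
We keep Assumption~\ref{as}. The main theorem bounds the classes in the Witt group that vanish locally.

\begin{cor}\label{witt}
Suppose that $h$ is anisotropic of even rank $r$, and that $h$ is hyperbolic over $F_v$ for all $v\in\Omega$.

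(1) If $h$ is symplectic, then $r=0$.

(2) If $h$ is unitary, then $r\le2$.

(3) If $h$ is orthogonal, then $r\le4$ when $d>1$, and $r\le6$ when $d=1$.
\end{cor}
\begin{proof}
We have $\wi_v(h)=r/2$ for all $v$, and $\wi(h)=0$. Apply Theorem~\ref{main}.
\end{proof}

\begin{cor}\label{isometry}
Two symplectic spaces over $(D,\sigma)$ that are isometric over $F_v$ for all $v\in\Omega$ are isometric over $F$.
\end{cor}
\begin{proof}
Call them $h$ and $h'$. The anisotropic part of $h\perp-h'$ has even rank and is locally hyperbolic. It vanishes by Corollary~\ref{witt}, and Witt cancellation gives $h\simeq h'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsors}]
The group $G$ is the isometry group of a symplectic space $h$ over a division algebra with involution $(D,\sigma)$. For every field $M\supset F$, the set $H^1(M,G)$ classifies the symplectic spaces over $D\otimes_FM$ with the same reduced dimension as $h$ \cite[\S\S26, 29]{KMRT}. The assertion is therefore Corollary~\ref{isometry}.
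\end{proof}

By Proposition~\ref{discrete}, discrete valuations suffice in Theorem~\ref{torsors} when $\Char k=0$ or $\Char k>4m$.

\end{document}
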